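\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\hei}{\mathbb H}
\newcommand{\X}{\mathsf X}
\newcommand{\di}{\mathsf d}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\Ha}{\mathcal H}
\newcommand{\cd}{\mathsf{CD}}
\newcommand{\MCP}{\mathsf{MCP}}
\newcommand{\de}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Tan}{Tan}
\DeclareMathOperator{\Geo}{Geo}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\lip}{lip^+}
\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\dist}{dist}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{\textbf{A short proof of the rectifiability of $\cd(K,N)$ and
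$\MCP(K,N)$ spaces with unique tangents}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We give short proofs of the two rectifiability theorems of Magnabosco, Mondino
and Rossi. They concern metric measure spaces with positive and finite
$n$-densities and almost everywhere unique metric tangents, in the cases where
\begin{enumerate}
\item[(i)] the space is $\cd(K,N)$ and $n<5$, or
\item[(ii)] the space is $\MCP(K,N)$ and $n=N$.
\end{enumerate}
In case (i), the Heisenberg group is excluded by one entropy estimate, which
works for every norm and needs no description of the geodesics. In case (ii),
bi-Lipschitz charts are obtained from the definition of $\MCP$ and the Lebesgue
differentiation theorem. As in recent work of Li, this second argument does not
use the uniqueness of tangents.
\end{abstract}

\tableofcontents

\section{Introduction}

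The curvature-dimension condition $\cd(K,N)$ of Sturm \cite{Stu06} and
Lott--Villani \cite{LV09} uses optimal transport to express that a metric
measure space has Ricci curvature at least $K$ and dimension at most $N$. Ohta's
measure contraction property $\MCP(K,N)$ \cite{Oht07} is a weaker condition,
which only involves transports issuing from a point. The sub-Riemannian
Heisenberg group separates the two: it is $\MCP(0,5)$, but satisfies no
$\cd(K,N)$ condition \cite{Jui09}.

A basic structural question is whether such spaces are rectifiable. For
$\mathsf{RCD}(K,N)$ spaces, Mondino and Naber \cite{MN19} answered it
positively, starting from the splitting theorem. That tool is not available for
general $\cd$ or $\MCP$ spaces. Magnabosco, Mondino and Rossi \cite{MMR25}
nevertheless proved two rectifiability theorems for them, under the density
assumption
\begin{equation}\label{eq:dens}
0<\liminf_{r\to0}\frac{\m(B(x,r))}{r^n}\le
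\limsup_{r\to0}\frac{\m(B(x,r))}{r^n}<\infty
\qquad\text{for $\m$-a.e.\ }x\in\X .
\end{equation}
The purpose of this paper is to give simpler proofs of both. Following
\cite{MMR25}, we call $(\X,\di,\m)$ \emph{$(\m,n)$-rectifiable} if there are
countably many Lipschitz images of Borel subsets of $\R^n$ whose union has full
$\m$-measure and positive $\Ha^n$-measure.

\begin{theorem}[{\cite[Thm.\ 1.1]{MMR25}}]\label{thm:CD}
Let $(\X,\di,\m)$ be a $\cd(K,N)$ space, where $K\in\R$ and $N\in(1,\infty)$.
Suppose that
\begin{itemize}
\item[i)] $\m$-a.e.\ point has only one pointed Gromov--Hausdorff tangent, up to
isometry;
\item[ii)] condition \eqref{eq:dens} holds for some $n\in(0,5)$.
\end{itemize}
Then:
\begin{itemize}
\item $n\in\N$;
\item the space is $(\m,n)$-rectifiable;
\item at $\m$-a.e.\ $x$, the set $\Tan_{\rm pmGH}(\X,\di,\m,x)$ consists of one
isomorphism class, whose underlying metric space is an $n$-dimensional normed
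space.
\end{itemize}
\end{theorem}

The curvature-dimension condition enters this theorem through the fact that it
fails in every sub-Finsler Heisenberg group. In \cite{MMR25} this fact is quoted
from \cite{MR23,BMRT24}, where it is proved by studying the geodesics, with
separate arguments depending on the smoothness and convexity of the norm. Very
recently, Magnabosco and Rossi \cite{MR26} extended it to all non-commutative
Carnot groups, and thereby removed the restriction $n<5$. Their proof uses the
fine structure of the distributional Hessian of the dual norm and the solution
of a limiting transport problem. We prove the case needed for
Theorem~\ref{thm:CD} in about a page. We do not recover the extension in
\cite{MR26}.

\medskip
The second theorem deals with non-collapsed spaces.

\begin{theorem}[{\cite[Thm.\ 1.2]{MMR25}, \cite{Li26}}]\label{thm:MCP}
Let $(\X,\di,\m)$ be an $\MCP(K,N)$ space, where $K\in\R$ and $N\in(1,\infty)$,
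and suppose that \eqref{eq:dens} holds with $n=N$. Then the three conclusions of
Theorem~\ref{thm:CD} hold with $n=N$.
\end{theorem}

In \cite{MMR25} the metric tangents are also assumed to be unique, and the proof
combines the theorems of Le Donne \cite{LD11} and Bate \cite{Bat22} with the
blow-up theory of geodesics in Carnot groups \cite{HLD23}. Li \cite{Li26} showed
that this assumption is unnecessary. His argument is short, but it rests on the
Poincar\'e inequality for $\MCP$ spaces \cite{EB19}, Cheeger's differentiation
theorem \cite{Che99}, a bound on the dimension of charts \cite{BKO19}, and the
rectifiability criterion of Bate and Li \cite{BL17}. Our proof uses none of
these results.

\paragraph{Strategy of the proofs.}
For Theorem~\ref{thm:CD} we keep the outline of \cite{MMR25} and its two general
tools, neither of which involves curvature. By Le Donne's theorem the tangents
are Carnot groups, and by Bate's theorem it suffices to show that they are
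commutative. In dimension less than $5$ only the first Heisenberg group $\hei$
has to be ruled out. We do this by a direct proof of the following statement,
which implies the failure of $\cd(0,N)$ for every $N$.

\begin{theorem}\label{thm:hei}
For every norm on its first layer, the group $\hei$, with its sub-Finsler
distance and a Haar measure, is not a $\cd(0,\infty)$ space.
\end{theorem}

Horizontal curves in $\hei$ satisfy $\dot z=x\dot y$. We take a measure
concentrated near the line $\{x=z=0\}$, move it by one unit in the
$x$-direction, and spread it in the $z$-direction by a small motion in $y$. The
entropy increases by a fixed amount. An optimal transport between the same two
measures costs no more, and this bounds its total motion in $y$. If the entropy
were concave, it would have to grow at a linear rate from the start. But at time
$t$ we have $|x|\lesssim t$, so motion in $y$ has little effect on $z$. The
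amount of motion required then diverges like $\int\de t/t$.

Working near a horizontal line is an idea shared with \cite{MR26}. The
underlying obstruction is that horizontal flows preserve the measure without
being isometries. In the sub-Riemannian case it was exploited, by other means,
by Rizzi and Stefani \cite{RS23}. The point here is that a single competitor is
enough, so that no optimal transport has to be identified.

For Theorem~\ref{thm:MCP} we take a maximal independent family of Lipschitz
functions, as in Cheeger \cite{Che99} and Keith \cite{Kei04}. We show that it
has at most $N$ members, and that it is bi-Lipschitz on a set of positive
measure. The second step uses Li's observation \cite{Li26} that many distance
functions separate any two nearby points. What we add is that the facts needed
about independent families have direct proofs under $\MCP$, and that these facts
already produce the charts.

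\paragraph{Structure of the paper.}
Section~\ref{sec:prelim} lists the standard facts that we use.
Section~\ref{sec:CD} contains the proofs of Theorems~\ref{thm:hei}
and~\ref{thm:CD}, and Section~\ref{sec:MCP} that of Theorem~\ref{thm:MCP}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Synthetic curvature-dimension bounds}

Metric measure spaces are complete and separable, and their measures are locally
finite with full support. We write $B(x,r)$ and $\bar B(x,r)$ for open and
closed balls, $\Geo(\X)$ for the set of constant-speed minimizing curves
$\gamma\colon[0,1]\to\X$, and $e_t(\gamma)=\gamma(t)$. For a probability measure
$\eta$ on $\Geo(\X)$ we set $\mu_t=(e_t)_\#\eta$. We call $\eta$ \emph{optimal}
if $(e_0,e_1)_\#\eta$ minimizes $\int\di^2$ among the couplings of $\mu_0$ and
$\mu_1$. The conditions $\cd(K,N)$ and $\MCP(K,N)$ are defined as in
\cite[Sec.\ 2.1]{MMR25}. We only use the following consequences of them.

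\paragraph{Doubling.}
Under either condition, $\X$ is proper and geodesic and $\m$ is locally
uniformly doubling \cite{Stu06,Oht07}. Hence the Lebesgue differentiation
theorem holds \cite[Ch.\ 1]{Hei01}. Moreover, if $x$ is a density point of a set
$E$, then
\begin{equation}\label{eq:near}
\dist(y,E)=o(\di(x,y))\qquad\text{as }y\to x,
\end{equation}
since otherwise balls disjoint from $E$ would occupy a fixed fraction of
arbitrarily small balls around $x$.

\paragraph{Entropy.}
For a compactly supported probability measure $\mu=\rho\m$, let
$S(\mu)=-\int\rho\log\rho\de\m$. By Jensen's inequality, every continuous $V$
with $\int e^{-V}\de\m<\infty$ satisfies
\begin{equation}\label{eq:gibbs}
S(\mu)\le\int V\de\mu+\log\int e^{-V}\de\m .
\end{equation}
In a proper $\cd(0,\infty)$ space, any two compactly supported probability
measures $\mu_0,\mu_1$ with bounded densities are joined by an optimal $\eta$
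such that $\mu_t\ll\m$ and
\begin{equation}\label{eq:concave}
S(\mu_t)\ge(1-t)S(\mu_0)+tS(\mu_1)\qquad\text{for all }t\in[0,1].
\end{equation}
This holds in $\cd(0,N)$ spaces, as one sees by letting the dimension parameter
in the defining inequality tend to infinity. By scaling and stability, the
pointed measured Gromov--Hausdorff (pmGH) tangents of a $\cd(K,N)$ space are
$\cd(0,N)$ spaces; see \cite{Stu06} and \cite[Ch.\ 29]{Vil09}.

\paragraph{Contraction.}
In an $\MCP(K,N)$ space, let $R$ be small and let $A\subset B(x,R)$ be a Borel
set with $\m(A)>0$. Then there is a probability measure $\eta$ on $\Geo(\X)$
such that
\begin{equation}\label{eq:contr}
\mu_0=\delta_x,\qquad \mu_1=\frac{\m|_A}{\m(A)},\qquad
\mu_t\le\frac{\omega(R)}{t^N\m(A)}\,\m\quad\text{for }t\in(0,1].
\end{equation}
Here $\omega$ depends only on $K,N$, and $\omega(R)\to1$ as $R\to0$. This is the
definition of $\MCP(K,N)$, with the distortion coefficient bounded from below:
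we may take $\omega=1$ if $K\ge0$, and $\omega(R)=(\sinh(bR)/(bR))^{N-1}$ with
$b=\sqrt{-K/(N-1)}$ if $K<0$.

\subsection{Sub-Finsler Carnot groups}\label{sec:carnot}

A reference for this subsection is \cite{LD24}. A Carnot group $G$ is a
connected and simply connected Lie group with a stratified Lie algebra
$V_1\oplus\dots\oplus V_s$. A norm $\|\cdot\|$ on $V_1$ defines a left-invariant
geodesic distance $\di_{SF}$, and the dilations of $G$ multiply this distance by
constants. The Hausdorff dimension is $Q=\sum_i i\dim V_i$, and $\Ha^Q$ is a
Haar measure. If $s=1$, then $G$ is a $Q$-dimensional normed space. If $s\ge2$,
then $\dim V_1\ge2$ and so $Q\ge4$, with equality only for the Heisenberg group
$\hei$.

Any basis $X,Y$ of the first layer of $\hei$ gives coordinates
\[
(x,y,z)\mapsto\exp(z[X,Y])\exp(yY)\exp(xX),
\]
in which $X=\partial_x$, $Y=\partial_y+x\partial_z$, and Lebesgue measure is a
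Haar measure. A curve is horizontal if $\dot z=x\dot y$, and its speed is then
$\|(\dot x,\dot y)\|$. Every $\gamma\in\Geo(\hei)$ is horizontal, with speed
$\di_{SF}(\gamma(0),\gamma(1))$ at almost every time. Replacing $Y$ by $-Y$
changes the coordinates to $(x,-y,-z)$.

\section{Rectifiability of \texorpdfstring{$\cd(K,N)$}{CD(K,N)} spaces with
unique tangents}\label{sec:CD}

\subsection{Metric measure tangents}

In this subsection $(\X,\di,\m)$ is a $\cd(K,N)$ or an $\MCP(K,N)$ space.

A \emph{tangent} of a measure $\mu$ at a point $x$ of its support is a limit of
$(\X,\di/r_i,\mu/\mu(B(x,r_i)),x)$, for some $r_i\to0$, in the pointed measured
Gromov sense. This means that, after isometric embeddings into a common space,
the base points converge and the measures converge weakly \cite{GMS15}. Since
$\m$ is locally doubling, its rescalings are precompact in the pmGH topology and
their limits have full support. Thus the tangents of $\m$ are its pmGH tangents,
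and their metric parts are pointed Gromov--Hausdorff tangents of $\X$. We
identify tangents whose measures differ by a constant factor. Nothing is lost,
because the normalization $\int_{B(y,1)}(1-\di(y,\cdot))\de\n=1$ imposed in
\cite{MMR25} on a tangent measure $\n$ with base point $y$ determines the
factor.

We shall quote two general theorems. Recall that a set is
\emph{$n$-rectifiable} if countably many Lipschitz images of Borel subsets of
$\R^n$ cover $\Ha^n$-almost all of it.

\begin{theorem}[{Le Donne \cite[Thm.\ 1.2]{LD11}}]\label{thm:LD}
If a geodesic space with a locally uniformly doubling measure has a unique
pointed Gromov--Hausdorff tangent at almost every point, then this tangent is a
sub-Finsler Carnot group at almost every point.
\end{theorem}

In \cite{LD11} the measure is globally doubling. The local version follows by
applying that result to closed balls with their length metric.

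\begin{theorem}[{Kirchheim \cite[Thm.\ 9]{Kir94},
Bate \cite[Thm.\ 1.2]{Bat22}}]\label{thm:KB}
Let $n\in\N$, and let $E$ be a Borel subset of a complete metric space with
$\Ha^n(E)<\infty$.
\begin{itemize}
\item[a)] If $E$ is $n$-rectifiable, then at $\Ha^n$-a.e.\ point of $E$ the only
tangent of $\Ha^n|_E$ is an $n$-dimensional normed space with Lebesgue measure.
\item[b)] Suppose that at $\Ha^n$-a.e.\ $x\in E$ the measure $\Ha^n|_E$ has
positive lower $n$-density, and the supports of all its tangents are isometric
to one $n$-dimensional normed space, depending on $x$. Then $E$ is
$n$-rectifiable.
\end{itemize}
\end{theorem}

Part a) is Kirchheim's classical theorem, in the formulation of \cite{Bat22}.
Part b) is due to Bate, and is used only for Theorem~\ref{thm:CD}.

Assume now \eqref{eq:dens}. Fix $x_0\in\X$, and for $j\in\N$ put
\[
E_j=\big\{x\in\bar B(x_0,j):\ j^{-1}r^n\le\m(B(x,r))\le jr^n
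\text{ for all }0<r<1/j\big\}.
\]
These sets are compact and cover $\m$-almost all of $\X$. The usual comparison
of a measure with $\Ha^n$ through its densities \cite[Sec.\ 2.4]{AT04} gives
\begin{equation}\label{eq:compare}
C_j^{-1}\,\m|_{E_j}\le\Ha^n|_{E_j}\le C_j\,\m|_{E_j}.
\end{equation}

\begin{lemma}\label{lem:red}
At $\m$-a.e.\ $x\in E_j$, the measure $\Ha^n|_{E_j}$ has positive lower
$n$-density and has the same tangents as $\m$. Consequently, if $n\in\N$ and
every $E_j$ is $n$-rectifiable, then the three conclusions of
Theorem~\ref{thm:CD} hold.
\end{lemma}

\begin{proof}
By \eqref{eq:compare}, $\Ha^n|_{E_j}=f\m$ with $f$ bounded and $f\ge C_j^{-1}$
on $E_j$. At a Lebesgue point $x\in E_j$ of $f$, doubling gives, for each $R>0$,
\[
\int_{B(x,Rr)}|f-f(x)|\de\m=o\big(\m(B(x,r))\big)\qquad\text{as }r\to0 .
\]
So the lower density is positive, and the difference between the normalized
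rescalings of the two measures tends to zero in total variation on every
rescaled ball. This proves the first assertion. The second follows from it,
together with \eqref{eq:compare} and Theorem~\ref{thm:KB} a).
\end{proof}

\subsection{Failure of the \texorpdfstring{$\cd$}{CD} condition in the
Heisenberg group}

\begin{proof}[Proof of Theorem~\ref{thm:hei}]
Take a centred Euclidean disc in $V_1$ that contains the unit ball of
$\|\cdot\|$ and touches it, and use a contact point as the first vector of an
orthogonal basis. After normalizing, we have
\begin{equation}\label{eq:basis}
\|(1,0)\|=1,\qquad \|v\|\ge\sqrt{v_1^2+v_2^2}\quad\text{for all }v=(v_1,v_2).
\end{equation}
We work in the associated coordinates, with Lebesgue measure. Let $M$ be the
$\di_{SF}$-diameter of the box $[0,2]\times[-2,2]^2$. Fix $\ell\in(0,1/2)$. A
second parameter $a\in(0,1)$ will tend to $0$, and the symbols $O$ and $o$ refer
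to this limit, with $\ell$ fixed.

\medskip\noindent\textbf{Step 1: an inequality for the norm.}
The excess $\ex(v)=\|v\|-v_1$ is nonnegative, subadditive and positively
homogeneous, and $\ex(1,0)=0$. Set
\[
\kappa=\min\{\ex(1,a),\ex(1,-a)\}.
\]
By \eqref{eq:basis} and the triangle inequality, $0<\kappa\le a\|(0,1)\|$.
Replacing $Y$ by $-Y$ affects neither \eqref{eq:basis} nor $M$, so we may assume
that $\kappa=\ex(1,a)$. We claim that
\begin{equation}\label{eq:norm}
|v_2|\le a\|v\|+\frac a\kappa\ex(v)\qquad\text{for all }v.
\end{equation}
This is clear if $|v_2|\le av_1$. Otherwise the vector $w=(|v_2|/a,v_2)$ is the
sum of $v$ and a positive multiple of $(1,0)$, and hence
$\ex(v)\ge\ex(w)\ge\kappa|v_2|/a$.

\medskip\noindent\textbf{Step 2: the two measures.}
Let $\mu_0$ be the probability measure with density $c_a^{-1}e^{-|z|/a}$ on
$[0,\ell]\times[0,1]\times[-1,1]$, where $c_a=2a\ell(1-e^{-1/a})$. Put
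$u(z)=\min\{\max\{z,0\},a\}$ and
\[
T(x,y,z)=\big(x+1,\ y+u(z),\ z+(x+\tfrac12)u(z)\big),\qquad \mu_1=T_\#\mu_0 .
\]
The point $T(x,y,z)$ is reached from $(x,y,z)$ in unit time by the horizontal
curve with constant control $(\dot x,\dot y)=(1,u(z))$. Since $0\le u\le a$,
convexity of the norm gives
\begin{equation}\label{eq:competitor}
\di_{SF}(p,T(p))\le\max\{\|(1,0)\|,\|(1,a)\|\}=1+\kappa .
\end{equation}
On the support of $\mu_0$, the map $T$ is injective and Lipschitz in
coordinates, with Jacobian $1+(x+\frac12)u'(z)$. This is at least $3/2$ for
$0<z<a$, and equals $1$ almost everywhere else. Therefore
\begin{equation}\label{eq:gain}
S(\mu_1)-S(\mu_0)\ge\mu_0(\{0<z<a\})\log\frac32
\ge\frac{1-e^{-1}}2\log\frac32>\frac1{10}.
\end{equation}

\medskip\noindent\textbf{Step 3: bounds on an optimal transport.}
Suppose, for a contradiction, that $\mu_0$ and $\mu_1$ are joined by an optimal
$\eta$ satisfying \eqref{eq:concave}. Write $\E$ for integration with respect to
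$\eta$, write $(x(s),y(s),z(s))$ for the geodesic, and let $D$ be its length.
Optimality and \eqref{eq:competitor} give $\E D^2\le(1+\kappa)^2$, hence
$\E D\le1+\kappa$. The marginals give $\E\int_0^1\dot x\de s=1$. As
$|\dot x|\le\|(\dot x,\dot y)\|=D$, it follows that
\begin{equation}\label{eq:xbound}
\E\int_0^1\ex(\dot x,\dot y)\de s=\E D-1\le\kappa,\qquad
\E\int_0^1(\dot x-1)^2\de s\le\E D^2-1=O(a).
\end{equation}
Let $h(s)=\E|\dot y(s)|$. By \eqref{eq:norm} and \eqref{eq:xbound}, for small
$a$,
\begin{equation}\label{eq:ybound}
\int_0^1h(s)\de s\le a(1+\kappa)+a\le3a .
\end{equation}
Both measures are supported in the box defining $M$, so $D\le M$ and
$|x(s)|\le\ell+Ms$ almost surely. Since $\dot z=x\dot y$, we obtain
\begin{equation}\label{eq:zbound}
\E|z(t)|\le\E|z(0)|+\int_0^t(\ell+Ms)\,h(s)\de s .
\end{equation}

\medskip\noindent\textbf{Step 4: the entropy at time $t$.}
Apply \eqref{eq:gibbs} to $\mu_t$ with
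\[
V(x,y,z)=\frac{|z|}a+a^{-1/4}\Big(\dist(x-t,[0,\ell])+\dist(y,[0,1])\Big).
\]
We have $\int e^{-V}=2a(\ell+2a^{1/4})(1+2a^{1/4})=c_a(1+o(1))$. By
\eqref{eq:xbound} and \eqref{eq:ybound}, the two distances have $\mu_t$-integrals
$O(a^{1/2})$ and $O(a)$. Finally, $S(\mu_0)=a^{-1}\E|z(0)|+\log c_a$. Combining
these facts with \eqref{eq:concave}, \eqref{eq:gain} and \eqref{eq:zbound}, we
get
\[
\frac t{10}\le S(\mu_t)-S(\mu_0)\le\frac1a\int_0^t(\ell+Ms)\,h(s)\de s+o(1),
\]
uniformly in $t\in[0,1]$. Divide by $t^2$ and integrate over $[\ell,1]$. By
Fubini's theorem and \eqref{eq:ybound},
\[
\frac1{10}\log\frac1\ell
\le\frac1a\int_0^1\frac{\ell+Ms}{\max\{\ell,s\}}\,h(s)\de s+o(1)
\le3(1+M)+o(1).
\]
Letting $a\to0$ gives $\log(1/\ell)\le30(1+M)$. Since $M$ does not depend on
$\ell$, this is false for small $\ell$.
\end{proof}

\subsection{Proof of rectifiability}

\begin{proof}[Proof of Theorem~\ref{thm:CD}]
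By Theorem~\ref{thm:LD}, $\m$-almost every $x$ is a density point of some $E_j$
containing it, and has a sub-Finsler Carnot group $(G,\di_{SF})$ as its only
metric tangent. Fix such an $x$. We show that $G$ is an $n$-dimensional normed
space.

Let $(G,\di_{SF},\n)$ be a pmGH limit of $(\X,\di/r_i,r_i^{-n}\m,x)$, for some
$r_i\to0$. It is a $\cd(0,N)$ space. By \eqref{eq:near}, every $g\in G$ is a
limit of points of $E_j$, so
\[
j^{-1}\rho^n\le\n(B(g,\rho))\le j\rho^n
\qquad\text{for all }g\in G\text{ and }\rho>0 .
\]
As in \eqref{eq:compare}, it follows that $\n=f\Ha^n$, with $f$ bounded above
and away from zero. Thus $n$ is the Hausdorff dimension of $G$. In particular it
is an integer, $n\le4$, and $\Ha^n$ is a Haar measure.

Now blow up $\n$ at a Lebesgue point $g$ of $f$. A left translation followed by
a dilation identifies each rescaled space with $(G,\di_{SF})$, and under these
identifications the rescaled densities converge to the constant $f(g)$ in
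$L^1_{\rm loc}$. Hence $G$ with a Haar measure is a tangent of a $\cd(0,N)$
space, and is itself $\cd(0,N)$. Theorem~\ref{thm:hei} excludes $G=\hei$. By
Section~\ref{sec:carnot}, $G$ is an $n$-dimensional normed space.

By the first part of Lemma~\ref{lem:red} and by \eqref{eq:compare}, every $E_j$
satisfies the hypotheses of Theorem~\ref{thm:KB} b), and is therefore
$n$-rectifiable. The second part of Lemma~\ref{lem:red} completes the proof.
\end{proof}

\section{Rectifiability of non-collapsed \texorpdfstring{$\MCP(K,N)$}{MCP(K,N)}
spaces}\label{sec:MCP}

Throughout this section $(\X,\di,\m)$ satisfies the hypotheses of
Theorem~\ref{thm:MCP}, and the sets $E_j$ are defined with $n=N$. For a
Lipschitz function $g$, put
\[
\Lip g(x)=\limsup_{y\to x}\frac{|g(y)-g(x)|}{\di(x,y)},\qquad
\lip g(x)=\liminf_{r\to0}\ \max_{y\in\bar B(x,r)}\frac{g(y)-g(x)}r .
\]
Since $\X$ is proper and geodesic, the maximum is continuous in $(x,r)$, and
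both functions are Borel. A Lipschitz map $F\colon\X\to\R^k$ is
\emph{independent at $x$} if $\Lip(\lambda\cdot F)(x)>0$ for every unit vector
$\lambda\in\R^k$. For $k=0$ this condition is empty.

The first two lemmas are versions of known facts about Cheeger's differentiable
structure \cite{Che99,Kei04,BKO19}. Here they can be proved directly.

\begin{lemma}\label{lem:lip}
If $g$ is Lipschitz, then $\lip g=\Lip g$ almost everywhere.
\end{lemma}

\begin{proof}
Assume that $g$ is $1$-Lipschitz. Clearly $0\le\lip g\le\Lip g\le 1$. If
$\gamma$ is a geodesic of length $D$ and $g\circ\gamma$ is differentiable at
$t\in(0,1)$, then moving along $\gamma$ in either direction shows that
$|(g\circ\gamma)'(t)|\le D\lip g(\gamma(t))$.

Let $x$ be a Lebesgue point of $\lip g$ and fix $\eps\in(0,1)$. For $y\ne x$
close to $x$, put $r=\di(x,y)$, and let $\eta$ be as in \eqref{eq:contr},
joining $y$ to $A=B(x,\eps r)$. Its geodesics have length at most $(1+\eps)r$
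and lie in $B(x,3r)$. Comparing the values of $g$ at $y$, $\gamma(\eps)$,
$\gamma(1)$ and $x$, and averaging over $\eta$, we find
\[
\frac{|g(y)-g(x)|}r\le3\eps+(1+\eps)\int_\eps^1\!\int\lip g\de\mu_t\de t .
\]
For $t\ge\eps$, doubling and \eqref{eq:contr} give
$\mu_t\le C_\eps\,\m|_{B(x,3r)}/\m(B(x,3r))$. Hence the inner integral tends to
$\lip g(x)$ as $r\to0$, uniformly in $t\in[\eps,1]$. Thus
$\Lip g(x)\le3\eps+(1+\eps)\lip g(x)$, and we let $\eps\to0$.
\end{proof}

\begin{lemma}\label{lem:rank}
If a Lipschitz map $F\colon\X\to\R^k$ is independent on a set of positive
measure, then $k\le N$.
\end{lemma}

\begin{proof}
Assume that $k\ge1$ and that $F$ is $1$-Lipschitz. The quotients defining $\Lip$
and $\lip$ of $\lambda\cdot F$ are $1$-Lipschitz functions of $\lambda$. Apply
Lemma~\ref{lem:lip} to a countable dense set of $\lambda$, and use the
compactness of the unit sphere. This yields $c\in(0,1)$ and $j\in\N$ such that
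the compact set $E$ of points $y\in E_j$ satisfying
\begin{equation}\label{eq:slope}
\max_{y'\in\bar B(y,\rho)}\lambda\cdot(F(y')-F(y))\ge c\rho
\qquad\text{for all }|\lambda|=1\text{ and }0<\rho<c
\end{equation}
has positive measure. Let $x\in E$ be a density point of $E$ and fix
$\eps\in(0,1)$.

\medskip\noindent\textbf{Claim.}
If $r$ is small enough, then for every $w\in B(F(x),r)$ there is
$y\in E\cap B(x,4r/c)$ with $|F(y)-w|<\eps r$.

\medskip
Let $y$ minimize $\Psi=|F-w|+\frac c4\di(x,\cdot)$ over $E$. Since
$\Psi(y)\le\Psi(x)<r$, we have $\di(x,y)<4r/c$. Suppose that
$\delta=|F(y)-w|\ge\eps r$. Take $y'$ as in \eqref{eq:slope}, with
$\lambda=(w-F(y))/\delta$ and $\rho=c\eps r$. As $\rho\le c\delta$,
\[
|F(y')-w|^2\le\delta^2-2c\rho\delta+\rho^2\le\delta^2-c\rho\delta
\le(\delta-c\rho/2)^2 .
\]
Therefore $\Psi(y')\le\Psi(y)-c\rho/4=\Psi(y)-c^2\eps r/4$. But $\Psi$ is
$2$-Lipschitz, and $\dist(y',E)=o(r)$ uniformly in $w$, by \eqref{eq:near}. For
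small $r$ this contradicts the minimality of $y$, and the claim follows.

The ball $B(F(x),r)$ contains at least $(3\eps)^{-k}$ points at mutual distance
at least $3\eps r$. The points of $E$ assigned to them by the claim are at
mutual distance at least $\eps r$. The balls of radius $\eps r/2$ around the
latter points are disjoint and lie in $B(x,5r/c)$. Since $E\subset E_j$, we get
\[
(3\eps)^{-k}\,j^{-1}(\eps r/2)^N\le j\,(5r/c)^N .
\]
So $\eps^{N-k}$ stays bounded as $\eps\to0$, which means that $k\le N$.
\end{proof}

The next lemma is the only place where it matters that the exponents in
\eqref{eq:dens} and \eqref{eq:contr} agree. It is the geometric observation of
\cite{Li26}, and we include its proof. Write $\di_q=\di(q,\cdot)$.

\begin{lemma}\label{lem:sep}
For almost every $x$ there are $R,c>0$ such that, whenever $0<\di(x,y)<R/2$,
\[
\m\big(\{q\in B(x,R):\ \di_q(x)-\di_q(y)\ge\tfrac12\di(x,y)\}\big)
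\ge c\,\m(B(x,R)).
\]
\end{lemma}

\begin{proof}
Let $x$ satisfy \eqref{eq:dens}. By \eqref{eq:contr},
$\m(B(x,tR))\ge t^N\m(B(x,R))/\omega(R)$. Letting $t\to0$ and then $R\to0$, we
see that $r^{-N}\m(B(x,r))$ has a limit, which is positive and finite. By
doubling, there is $c>0$ such that $\m(B(y,s/4))\ge2c\,\m(B(x,2s))$ whenever
$s=\di(x,y)\in(0,1)$. Choose $R<1$ so small that
\[
\frac{\omega(R)\,\m(B(x,tR))}{t^N\m(B(x,R))}\le1+c
\qquad\text{for all }t\in(0,1].
\]
Let $\eta$ be as in \eqref{eq:contr} with $A=B(x,R)$. Given $y$ with
$s=\di(x,y)\in(0,R/2)$, take $t=2s/R$. The probability measure $\mu_t$ is
concentrated on $B(x,2s)$, and $\mu_t\le(1+c)\,\m/\m(B(x,2s))$. Hence
\[
\mu_t(B(y,s/4))\ge1-(1+c)(1-2c)\ge c .
\]
If $\gamma$ is a geodesic from $x$ to $q$ with $\gamma(t)\in B(y,s/4)$, then
\[
\di(q,y)\le\di(q,x)-\di(x,\gamma(t))+s/4\le\di(q,x)-s/2 .
\]
Since $\mu_1$ is the normalized restriction of $\m$ to $B(x,R)$, the lemma
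follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:MCP}]
Let $E\subset E_j$ be a Borel set with $\m(E)>0$. We show that $N\in\N$, and
that a compact subset of $E$ of positive measure is bi-Lipschitz equivalent to a
subset of $\R^N$. By exhaustion and \eqref{eq:compare}, every $E_j$ is then
$N$-rectifiable, and Lemma~\ref{lem:red} gives the theorem.

Let $k\ge0$ be the largest integer for which some Lipschitz map
$F\colon\X\to\R^k$ is independent on a Borel set $U\subset E$ with $\m(U)>0$. By
Lemma~\ref{lem:rank}, this integer exists and $k\le N$. Fix such $F$ and $U$.

By maximality, for each $q\in\X$ the map $(F,\di_q)$ fails to be independent at
almost every $x\in U$. The set of pairs $(x,q)$ at which independence fails is
Borel, because the condition can be tested on countable dense sets of vectors
$\lambda$ and of points $y$. By Fubini's theorem, for almost every $x\in U$
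independence fails for almost every $q$. For such a pair, a nontrivial linear
combination of $\di_q$ and the components of $F$ has $\Lip$ equal to zero at
$x$. The coefficient of $\di_q$ is nonzero, as $F$ is independent at $x$. Thus
\begin{equation}\label{eq:diff}
|\di_q(y)-\di_q(x)|\le C_{x,q}\,|F(y)-F(x)|+o(\di(x,y))
\qquad\text{as }y\to x .
\end{equation}

Fix $x\in U$ for which \eqref{eq:diff} holds for almost every $q$ and for which
Lemma~\ref{lem:sep} applies. Suppose that $y_i\to x$, $y_i\neq x$, and
$|F(y_i)-F(x)|=o(\di(x,y_i))$. By \eqref{eq:diff}, the functions
\[
q\mapsto\frac{\di_q(x)-\di_q(y_i)}{\di(x,y_i)}
\]
tend to zero almost everywhere, hence in measure on $B(x,R)$. This contradicts
Lemma~\ref{lem:sep}. We conclude that almost every $x\in U$ belongs to one of
the closed sets
\[
\big\{x:\ |F(y)-F(x)|\ge\di(x,y)/l\ \text{ for all }y\in B(x,1/l)\big\},
\qquad l\in\N .
\]
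So, for some $l$, this set contains a compact $E'\subset U$ with $\m(E')>0$ and
diameter less than $1/l$. The map $F\colon E'\to\R^k$ is bi-Lipschitz onto its
image. By \eqref{eq:compare} we have $\Ha^N(E')>0$, and therefore $N\le k$.
Hence $N=k$, as required.
\end{proof}

\begin{remark}
The auxiliary result \cite[Thm.\ 1.4]{MMR25} on Carnot groups is now a
corollary. Suppose that a sub-Finsler Carnot group of Hausdorff dimension $N$,
endowed with $\Ha^N$, is $\MCP(0,N)$. The group is its own tangent, so by
Theorem~\ref{thm:MCP} it is isometric to an $N$-dimensional normed space. Then
$\sum_i\dim V_i=N=\sum_i i\dim V_i$, and the group is commutative.
\end{remark}

\end{document}
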